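\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}

\begin{document}

\title[Composition factors of components]{A short proof of a theorem on the composition factors of Auslander-Reiten components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaworska, Malicki and Skowro\'nski proved that an Auslander-Reiten component of an artin algebra which lies on no short cycle of the component quiver is determined by its composition factors, unless it is a stable tube of rank one. We prove this by counting homomorphisms, under weaker hypotheses and without tilting theory or canonical algebras.
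\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $A$ is an artin algebra over a commutative artin ring $R$, and modules are taken from the category $\mod A$ of finitely generated right $A$-modules. The class $[M]$ of a module $M$ in the Grothendieck group $K_0(A)$ records its composition factors with their multiplicities. Auslander and Reiten \cite{AR} studied when $[M]$ determines an indecomposable module $M$, and Reiten, Skowro\'nski and Smal{\o} \cite{RSS} showed that it does whenever $M$ lies on no short cycle in $\mod A$.

Jaworska, Malicki and Skowro\'nski \cite{JMS1} found an analogue for the connected components of the Auslander-Reiten quiver $\Gamma_A$. For a component $\C$, put $[\C]=\{[M]\mid M\in\C\}$. Components $\C$ and $\D$ \emph{have the same composition factors} if $[\C]=[\D]$. The \emph{component quiver} $\Sigma_A$ has the components of $\Gamma_A$ as vertices, with an arrow $\C\to\D$ when the infinite radical $\rad_A^\infty$ contains a non-zero map from a module in $\C$ to a module in $\D$. A \emph{short cycle} in $\Sigma_A$ is a cycle $\C\to\E\to\C$, the case $\E=\C$ being allowed. A \emph{stable tube of rank $r$} is a component of the form $\mathbb{Z}\mathbb{A}_\infty/(\tau^r)$.

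Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{JMS1}}]\label{thm1}
Let $\C$ and $\D$ be components of $\Gamma_A$ with $[\C]=[\D]$. If $\C$ lies on no short cycle in $\Sigma_A$ and is not a stable tube of rank one, then $\C=\D$.
\end{theorem}

The proof gives slightly more. It uses only the inclusion $[\C]\subseteq[\D]$, and only the following condition on $\C$:
\begin{equation}\tag{$*$}
\Hom_A(\C,\E)=0\quad\text{or}\quad\Hom_A(\E,\C)=0\quad\text{for every component }\E\neq\C.
\end{equation}
This holds if $\C$ lies on no short cycle in $\Sigma_A$, because all maps between modules from different components belong to $\rad_A^\infty$ \cite[Section V.7]{ARS}.

The proof in \cite{JMS1} proceeds by identifying the algebra over which $\C$ is faithful. It combines \cite{RSS} with Liu's description of semi-regular components with oriented cycles \cite{L}, and then applies the structure theorem of \cite{JMS2}, which rests on the classification of quasi-tilted algebras. It concludes with the theory of tubular extensions of concealed canonical algebras and results of \cite{S} on stable tubes. Karpicz \cite[Section 4]{K} later used similar structure theory for a related statement about self-injective algebras.

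Our proof needs none of this. As in \cite{RSS}, \cite{S} and \cite{JMS1}, the basic tool is a formula of Auslander and Reiten, which provides a form $\langle X,M\rangle$ depending on $M$ only through $[M]$. The new point is that, if $\C\neq\D$, then up to duality this form is non-negative on $\C$. Together with a module of minimal length, this forces the form to vanish on $\C$. A second module of minimal length is then fixed by the Auslander-Reiten translation.

The theorem is supplemented in \cite{JMS1} by a description of the excluded case.

\begin{theorem}[{\cite[Theorem 2]{JMS1}}]\label{thm2}
Let $\C\neq\D$ be components of $\Gamma_A$ with $[\C]=[\D]$, where $\C$ is a stable tube of rank one lying on no short cycle in $\Sigma_A$. Then $A$ has a quotient algebra $B$ such that
\begin{itemize}
\item[(a)] $B$ is concealed canonical;
\item[(b)] $\C$ and $\D$ belong to one separating family of stable tubes of $\Gamma_B$;
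\item[(c)] $\D$ has rank one.
\end{itemize}
\end{theorem}

For completeness we deduce this supplement in Section \ref{s3}. There, like \cite{JMS1}, we quote a structure theorem to recognize $B$, although only for stable tubes; we do not claim an elementary proof of that theorem. The proof of Theorem \ref{thm1}, in Section \ref{s2}, is independent of it. We refer to \cite{ARS} for Auslander-Reiten theory and to \cite[Section 2]{RR} for concealed canonical algebras.

\section{Proof of Theorem \ref{thm1}}\label{s2}

Let $\tau=D\Tr$ and $\tau^-=\Tr D$. For modules $U$ and $V$, let $h(U,V)$ be the length of $\Hom_A(U,V)$ over $R$, and put
\[
\langle U,V\rangle=h(U,V)-h(V,\tau U).
\]
We use three classical facts.
\begin{itemize}
\item[(i)] If $P_1\to P_0\to U\to 0$ is a minimal projective presentation, then $\langle U,V\rangle=h(P_0,V)-h(P_1,V)$ (\cite[(1.4)]{AR}, \cite[Corollary IV.4.3]{ARS}). Hence $\langle U,V\rangle$ is an additive function of $[V]$.
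\item[(ii)] There is an $R$-linear isomorphism $\underline{\Hom}_A(U,V)\cong\overline{\Hom}_A(\tau U,\tau V)$, where maps are taken modulo those factoring through projective and injective modules, respectively \cite[Section IV.1]{ARS}.
\item[(iii)] A component without projective and injective modules which contains a $\tau$-periodic module is a stable tube \cite{HPR}.
\end{itemize}

Assume that $\C$ satisfies $(*)$, that $[\C]\subseteq[\D]$, and that $\C\neq\D$. We have to show that $\C$ is a stable tube of rank one. These assumptions and the conclusion are invariant under the duality $D$. So by $(*)$, after passing to $A^{\op}$ if necessary, we may assume that
\[
\Hom_A(\D,\C)=0.
\]
Let $\add\C$ be the category of finite direct sums of modules from $\C$. By $(*)$, an indecomposable module which admits non-zero maps both from and to $\add\C$ lies in $\C$. In particular, \emph{$\add\C$ is closed under images}. For each $M\in\add\C$ we choose $M'\in\add\D$ with $[M']=[M]$, taking $M'$ indecomposable if $M$ is.

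\medskip
\noindent (1) \emph{For all $X,M\in\add\C$ we have $\langle X,M\rangle=h(X,M')\geq 0$.}

Indeed, $\langle X,M\rangle=\langle X,M'\rangle$ by (i), and $\Hom_A(M',\tau X)=0$.

\medskip
\noindent (2) \emph{Let $X,M\in\add\C$, and assume that $\Hom_A(P,M)=0$ for every projective module $P$ in $\C$. Then $\langle X,M\rangle=0$.}

If a non-zero map $X\to M$ factored through a projective module, some indecomposable projective $P$ would admit non-zero maps $X\to P$ and $P\to M$. Then $P$ would lie in $\C$, against the assumption. Thus $\Hom_A(X,M)=\underline{\Hom}_A(X,M)$, and (ii) gives $h(X,M)\leq h(\tau X,\tau M)$. Therefore
\[
\langle X,M\rangle+\langle M,\tau X\rangle=h(X,M)-h(\tau X,\tau M)\leq 0.
\]
Both terms on the left are non-negative by (1), so both vanish.

\medskip
\noindent (3) \emph{$\C$ contains no projective module.}

Suppose otherwise. Among the modules in $\C$ which receive a non-zero map from a projective module in $\C$, choose $M$ of minimal length. Since $\add\C$ is closed under images, every non-zero map $P\to M$ with $P\in\C$ projective is surjective. Fix such a map, and put $L=\rad M$ and $S=M/L$. Then $S$ is the simple top of $P$. No projective module in $\C$ has a non-zero map to the proper submodule $L$ of $M$; in particular, $S$ occurs exactly once in $[M]$. Moreover, $\rad P\in\add\C$, and $L$ is the image of $\rad P\to M$. So $L\in\add\C$, and (2) applies to $L$.

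A simple module is determined by its class, so it cannot lie in $\C$: it would also lie in $\D$. Hence the component $\E$ of $S$ differs from $\C$. As $\Hom_A(M,S)\neq0$, condition $(*)$ gives $\Hom_A(\E,\C)=0$. By (1), (i) and (2), we obtain
\[
h(X,M')=\langle X,M\rangle=\langle X,L\rangle+\langle X,S\rangle=h(X,S)
\quad\text{for all }X\in\add\C.
\]
Taking $X=M$ and $X=L$, we see that $\Hom_A(M,M')\neq0$ and $\Hom_A(L,M')=0$. A non-zero map $M\to M'$ therefore induces a monomorphism $S\to M'$.

This monomorphism splits. That is clear if $S$ is injective. If not, then $\tau^-S\in\E$, and (i) yields
\[
h(\tau^-S,M')-h(M',S)=\langle\tau^-S,M'\rangle=\langle\tau^-S,M\rangle=-h(M,S)<0.
\]
So there is an epimorphism $M'\to S$. The composition $S\to M'\to S$ is non-zero, because $S$ occurs only once in $[M']=[M]$, and hence it is an isomorphism.

Since $M'$ is indecomposable, we get $M'\cong S$. Then $M\cong S$, which contradicts $S\notin\C$.

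\medskip
\noindent (4) \emph{$\C$ contains no injective module, and $h(U,V)=h(V,\tau U)$ for all $U,V\in\C$.}

As in \cite{JMS1}, if $I\in\C$ were injective, its socle would be a composition factor of $I'$, giving $\Hom_A(I',I)\neq0$. This contradicts $\Hom_A(\D,\C)=0$. The equality says that $\langle U,V\rangle=0$, which follows from (2) and (3).

\medskip
\noindent (5) \emph{$\C$ is a stable tube of rank one.}

Let $X$ be a module of minimal length in $\C$. By (3) and (4), both $\tau X$ and $\tau^-X$ lie in $\C$, and $h(X,\tau X)=h(X,X)>0$. Choose a non-zero map $u\colon X\to\tau X$. Its image lies in $\add\C$, so $u$ is a monomorphism by the choice of $X$. Thus composition with $u$ embeds $\Hom_A(V,X)$ in $\Hom_A(V,\tau X)$ for every $V$. Using this for $V=\tau^-X$, and (4) for each equality, we get
\[
h(\tau X,\tau X)=h(X,\tau X)=h(X,X)=h(\tau^-X,X)\leq h(\tau^-X,\tau X)=h(\tau X,X).
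\]
Hence the embedding $\Hom_A(\tau X,X)\to\Hom_A(\tau X,\tau X)$ is surjective. So the identity of $\tau X$ factors through $u$, and $u$ is an isomorphism. By (iii), $\C$ is a stable tube, and its rank is one since $\tau X\cong X$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s3}

We use the stable tube case of \cite[Corollary 1.3]{JMS2}; see also the earlier work of Reiten and Skowro\'nski \cite{RS}. Concealed canonical algebras are considered here up to Morita equivalence.
\begin{itemize}
\item[(iv)] Let $\C$ be a stable tube of $\Gamma_A$ such that no indecomposable module outside $\C$ admits non-zero maps both from and to $\C$. Let $J$ be the annihilator of $\C$ in $A$. Then $B=A/J$ is concealed canonical, and $\C$ belongs to a separating family $\mathcal{T}$ of stable tubes of $\Gamma_B$.
\end{itemize}
Separation is meant in Ringel's sense \cite[Section 2]{RR}. The tubes in $\mathcal{T}$ are pairwise orthogonal and have no loops in $\Sigma_B$. The other components form two families $\mathcal{P}$ and $\mathcal{Q}$, containing the indecomposable projective and injective $B$-modules, respectively, with
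\[
\Hom_B(\mathcal{T},\mathcal{P})=\Hom_B(\mathcal{Q},\mathcal{T})=\Hom_B(\mathcal{Q},\mathcal{P})=0.
\]
Every map from $\mathcal{P}$ to $\mathcal{Q}$ factors through the additive category of any prescribed tube in $\mathcal{T}$.

Let $\C$ and $\D$ be as in Theorem \ref{thm2}. By $(*)$, fact (iv) applies to $\C$ and gives (a). We keep the notation $J$, $B$, $\mathcal{P}$, $\mathcal{T}$, $\mathcal{Q}$.

\medskip
\noindent (6) \emph{$\Hom_A(\C,\D)=0=\Hom_A(\D,\C)$.}

The claim is self-dual, so we may assume the second equality, as in Section \ref{s2}. Every module in $\D$ can now be chosen as some $M'$. Hence the first equality follows from (1) and (4).

\medskip
\noindent (7) \emph{$\D$ is a component of $\Gamma_B$.}

It suffices to show that $NJ=0$ for all $N\in\D$. We adapt the faithfulness argument of \cite{RSS}. Suppose that $Na\neq0$, where $a\in eJf$ and $e,f$ are primitive idempotents. Take $M\in\C$ with $[M]=[N]$. Then $Me\neq0$, $Mf\neq0$ and $Ma=0$. For $Z=eA/aA$ we have $\Hom_A(Z,M)\cong Me\neq0$. So $Z$ is indecomposable, with minimal projective presentation $fA\to eA\to Z\to0$, and (i) gives $h(M,\tau Z)=h(fA,M)>0$. Now $(*)$ forces $Z\in\C$. Thus $ZJ=0$, and $Z=eA/eJ$ is a projective $B$-module. This is impossible, because the almost split sequence ending in $Z$ consists of $B$-modules.

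\medskip
\noindent (8) \emph{$\D$ is a tube of rank one in $\mathcal{T}$.}

Let $N\in\D$. If $N$ were in $\mathcal{P}$, its injective envelope in $\mod B$ would factor through $\add\C$. If $N$ were in $\mathcal{Q}$, its projective cover would do so. Both cases contradict (6), so $\D$ belongs to $\mathcal{T}$, which is (b). In particular, $\D$ lies on no short cycle in $\Sigma_B$. Theorem \ref{thm1}, applied over $B$ with $\C$ and $\D$ interchanged, now gives (c). \qed

\section{Examples}

Let $A$ be the path algebra, over an algebraically closed field, of the quiver with arrows $1\to2$, $2\to3$ and $1\to3$. Then $\Sigma_A$ is acyclic. The regular modules form infinitely many stable tubes of rank one and a single stable tube $\D$ of rank two. Each tube $\C$ of rank one has $[\C]=\{(n,n,n)\mid n\geq1\}$, so these tubes must be excluded in Theorem \ref{thm1}. The tube $\D$ contains modules of all these classes, and also the simple module at the vertex $2$. Hence $[\C]\subsetneq[\D]$, and the inclusion which suffices for Theorem \ref{thm1} does not suffice for Theorem \ref{thm2}(c).

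Condition $(*)$ cannot be omitted either. Over trivial extensions of hereditary algebras of type $\widetilde{\mathbb{D}}_n$, Section 3 of \cite{JMS1} exhibits distinct stable tubes of any given rank $r\geq2$ with the same composition factors.

\end{document}
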